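\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}

\title{The exact threshold in the spectral extremal problem\\ for intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_{k,r}$ be the union of $k$ copies of $K_r$ that share one vertex and are otherwise disjoint. Desai, Kang, Li, Ni, Tait and Wang [Linear Algebra Appl. 644 (2022) 234--258] proved that an $n$-vertex $F_{k,r}$-free graph of maximum spectral radius has $\ex(n,F_{k,r})$ edges when $n$ is large, and asked how large $n$ must be. We determine the unique spectral extremal graph for all $k\ge2$, $r\ge3$ and $n\ge Crk$, where $C$ is an absolute constant. This range is optimal up to the value of $C$. We also determine $\ex(n,F_{k,r})$ in the same range, where Chen, Gould, Pfender and Wei needed $n\ge16k^3r^8$. The spectral extremal graph is not always edge-extremal. For $k\ge Cr$ we find the exact order from which it is, and this order is asymptotic to $2\frac{r-1}{r-2}k^2$.
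\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N_G(v)$ for its neighborhood, $N_G[v]$ for its closed neighborhood and $d_G(v)$ for its degree. The number of edges, the maximum degree and the matching number of $G$ are $e(G)$, $\Delta(G)$ and $\beta(G)$. For a function $x$ on the vertices and a vertex set $S$, we put $x(S)=\sum_{v\in S}x_v$.

The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and $\Ex(n,F)$ is the set of graphs attaining it. Let $T_p(n)$ be the balanced complete $p$-partite graph of order $n$, and let $t_p(n)=e(T_p(n))$. Tur\'an's theorem says that $\Ex(n,K_{p+1})=\{T_p(n)\}$ for every $n$. Most other exact results need $n$ to be very large compared with $F$. Here the order of $F$ is allowed to be a fixed proportion of $n$.

\subsection{Background and motivation}

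The \emph{$(k,r)$-fan} $F_{k,r}$ is the join of a vertex with $k$ disjoint copies of $K_{r-1}$. Put
\[
f=f(k)=\begin{cases}k^2-k,&\text{if $k$ is odd},\\ k^2-\frac32k,&\text{if $k$ is even}.\end{cases}
\]
Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} showed that $\ex(n,F_{k,3})=t_2(n)+f$ for $n\ge50k^2$, and conjectured that $n\ge4k$ is enough. DeBiasio and Wimbish \cite{DW} recently asked for the asymptotic value of $\ex(n,F_{k,3})$ when $k$ is proportional to $n$. For larger cliques the following is known.

\begin{theorem}[Chen et al. \cite{Chen}]\label{thmChen}
If $n\ge16k^3r^8$, then $\ex(n,F_{k,r})=t_{r-1}(n)+f$.
\end{theorem}

Call a graph $H$ \emph{admissible} if $\Delta(H)\le k-1$ and $\beta(H)\le k-1$. The lower bound in Theorem \ref{thmChen} comes from embedding an admissible graph with $f$ edges in one part of $T_{r-1}(n)$.

One such graph, $H_k$, will be important. For odd $k$, let $H_k=2K_k$. For even $k$, take disjoint cliques $\{w\}\cup P$ and $Q$ with $|P|=k-2$ and $|Q|=k$. Delete from $Q$ the edges of a star with $(k-2)/2$ edges, and join each vertex of $P$ to one vertex of $Q$ so that all vertices of $Q$ regain degree $k-1$. In the resulting graph $H_k$, the vertex $w$ has degree $k-2$ and the other $2k-2$ vertices have degree $k-1$.

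\subsection{Spectral extremal problem}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$. We call $G$ \emph{spectral extremal} if it maximizes $\lambda(G)$ among the $F_{k,r}$-free graphs of order $n$. For $k=1$ this problem was solved by Nikiforov \cite{Nik}, and $F_{k,2}$ is a star, so we assume that $k\ge2$ and $r\ge3$. The next theorem extends the case $r=3$, due to Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ}.

\begin{theorem}[Desai et al. \cite{DKLNTW}]\label{thmD}
If $n$ is sufficiently large in terms of $k$ and $r$, then every spectral extremal graph belongs to $\Ex(n,F_{k,r})$.
\end{theorem}

Wang, Kang and Xue \cite{WKX} generalized this to every fixed $F$ whose extremal graphs are Tur\'an graphs plus $O(1)$ edges. For large $n$, the spectral extremal graph was identified by Zhai, Liu and Xue \cite{ZLX} when $r=3$, and the graph $H_k$ comes from their work; see \cite{MLZ} for general $r$. The authors of \cite{DKLNTW} asked how large $n$ has to be in Theorem \ref{thmD}. For $r=3$, Li, Feng and Peng \cite{LFP} showed that $n\ge(21k)^4$ suffices, and the case of $F_{2,3}$ was settled in \cite{LLP}.

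We solve the spectral problem as soon as $n$ exceeds a constant multiple of the order of $F_{k,r}$. New extremal graphs appear in this range. For $j\ge0$, let $G_j$ be the $n$-vertex graph obtained from $T_{r-1}(n+j)$ by deleting $j$ vertices from a smallest part and embedding $H_k$ in the rest of that part.

\begin{theorem}[Main result]\label{main}
There is an absolute constant $C$ such that the following holds for all $k\ge2$, $r\ge3$ and $n\ge Crk$.

(a) We have $\ex(n,F_{k,r})=t_{r-1}(n)+f$. The graphs in $\Ex(n,F_{k,r})$ are exactly those obtained by embedding an admissible graph with $f$ edges in one part of $T_{r-1}(n)$.

(b) The unique spectral extremal graph is $G_j$, where $j$ is the largest nonnegative integer such that
\begin{equation}\label{defj}
j\left(\frac{r-2}{r-1}(n+j)-k+1\right)\le2f,\quad\text{with strict inequality if $k$ is even.}
\end{equation}
\end{theorem}

Since $K_n$ is $F_{k,r}$-free for $n\le(r-1)k$, the range of $n$ is best possible up to the value of $C$. Comparing (a) and (b) gives our answer to the question of Desai et al.

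\begin{corollary}\label{cor}
Let $n\ge Crk$. The spectral extremal graph belongs to $\Ex(n,F_{k,r})$ if and only if
\[
\frac{r-2}{r-1}(n+1)\ge\begin{cases}2f+k-1,&\text{if }(r-1)\nmid(n+1),\\ f+k-1,&\text{if }(r-1)\mid(n+1).\end{cases}
\]
In particular, the conclusion of Theorem \ref{thmD} holds for all $n\ge\max\{Crk,n_0\}$, where
\[
n_0=\left\lceil\frac{r-1}{r-2}(2f+k-1)\right\rceil-1 .
\]
If $k\ge Cr$, then it holds for all $n\ge n_0$ and fails for $n=n_0-1$.
\end{corollary}

For example, when $r=3$ and $k$ is large, the threshold is $4k^2-2k-3$ for odd $k$ and $4k^2-4k-3$ for even $k$.

The usual stability theorems concern a fixed forbidden graph, while here both $k$ and $r$ may grow with $n$. We replace them by Lemma \ref{key}, whose error terms do not depend on $r$. The second idea is that a graph embedded in a part acts on the spectral radius exactly as an increase in the size of that part would. The optimal graph compensates for this increase, and this is the source of the shift $j$.

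\section{Some Lemmas}

Throughout, we write
\[
p=r-1,\qquad s=k-1,\qquad \mu=\lfloor n/p\rfloor .
\]
To obtain the constant $C$, it suffices to consider an arbitrary sequence of triples $(n,k,r)$ with $k/\mu\to0$ and to prove the theorem for all sufficiently late terms. \emph{All asymptotic notation refers to such a sequence.} The parameters $k$ and $r$ may or may not be bounded. Implied constants are absolute, and error terms are uniform over the graphs and vertices under discussion.

\begin{lemma}[Haxell \cite{Hax}]\label{haxell}
If the vertices of a graph with maximum degree at most $\Delta$ are partitioned into nonempty sets of size at least $2\Delta$, then some independent set meets each of these sets.
\end{lemma}

\begin{lemma}\label{matching}
Let $H$ be a graph with $\Delta(H)\le s$.

(a) (Abbott--Hanson--Sauer \cite{AHS}) If $\beta(H)\le s$, then $e(H)\le f$.

(b) For every integer $b\ge0$, we have $\sum_u\min\{d_H(u),b\}\le\beta(H)\max\{s+b,2b+2\}$. In particular, $e(H)\le(s+1)\beta(H)$.

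(c) If $e(H)=(s+1)\beta(H)$, then every nontrivial component of $H$ has $s+1$ vertices.
\end{lemma}

\begin{proof}
Part (b) is a variant of a lemma in \cite{EFGG}. By the Tutte--Berge formula there is a set $S$ with $\beta(H)=|S|+\sum_i\lfloor c_i/2\rfloor$, where the $c_i$ are the orders of the components of $H-S$. The sum in (b) is at most $(s+b)|S|+\sum_ic_i\min\{c_i-1,b\}$, and
\[
c\min\{c-1,b\}\le(c-1)(b+1)\le(2b+2)\lfloor c/2\rfloor .
\]
This proves (b). For $b=s$, equality in (b) forces $S=\emptyset$ and $c_i\in\{1,s+1\}$, which is (c).
\end{proof}

Given a partition $V(G)=V_1\cup\dots\cup V_p$, let $G_{in}$ consist of the edges inside the parts, and let $G_{out}$ consist of the nonadjacent pairs in different parts. Denote their degrees by $d_{in}$ and $d_{out}$. We call the partition \emph{tame} if
\begin{equation}\label{tame}
d_{in}(u)+\beta\big(G_{in}[N_G(u)\setminus V_i]\big)\le s\qquad\text{for all $i$ and all $u\in V_i$}.
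\end{equation}
This condition comes from \cite{EFGG,Chen}. We need a form of the edge count in those papers with a quantitative gap.

\begin{lemma}\label{gap}
A graph $G$ with a tame partition is $F_{k,r}$-free. Suppose further that all parts have size $(1+o(1))\mu$, and put
\[
\tau=\max\Big\{0,\ \max_i\beta(G_{in}-V_i)-s\Big\},\qquad g=\tfrac12\max\{\tau\mu,s\}.
\]
If $\tau\ge1$, or if at least two parts contain edges, then $2e(G_{in})-2e(G_{out})\le2f-g$.
\end{lemma}

\begin{proof}
A copy of $K_{p+1}$ through $u\in V_i$ contains either a second vertex of $V_i$ or an edge of $G_{in}-V_i$. So (\ref{tame}) prevents $u$ from being the center of an $F_{k,r}$.

Let $\Sigma=\sum_u(d_{in}(u)-d_{out}(u))$ and $b_i=s-\beta(G_{in}-V_i)$. Deleting a vertex lowers a matching number by at most one, so (\ref{tame}) gives
\[
d_{in}(u)-d_{out}(u)\le\min\{d_{in}(u),b_i\}\qquad(u\in V_i).
\]
If $\tau\ge1$, choose $i$ with $b_i=-\tau$. By Lemma \ref{matching}(b) and $f\ge s^2$,
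\[
\Sigma\le2(s+1)(s+\tau)-\tau|V_i|\le2f-\tau\mu/2 .
\]

Now let $\tau=0$. We may assume that $a=\beta(G[V_1])$ and $c=\beta(G_{in}-V_1)$ are positive. Then $a,c\le s$, $b_1=s-c$, and $b_i\le s-a$ for $i\ge2$. If $a=c=s$, then $\Sigma\le0$ and we are done. Otherwise $s\ge2$, so $2f-2s^2\ge s-1\ge s/2$, and it suffices to show that $\Sigma\le2s^2$. Apply Lemma \ref{matching}(b) to $G[V_1]$ and to $G_{in}-V_1$. If exactly one of $a,c$ equals $s$, one of these graphs contributes at most $0$ and the other at most $2s^2$. If $a,c\le s-1$, then
\[
\Sigma\le a(2s-c+1_{c=1})+c(2s-a+1_{a=1})=2s^2-2(s-a)(s-c)+a1_{c=1}+c1_{a=1},
\]
and each of the last two terms is at most $(s-a)(s-c)$.
\end{proof}

We next prove the stability lemma, which is stated for the complement. In a graph $\Gamma$, let $D(v)=|N_\Gamma[v]|$, and define
\[
h(v)=\frac{2\mu+1-D(v)}{\mu(\mu+1)},\qquad
\Psi(\Gamma)=\sum_vh(v)=\frac{2\big(\mu|V(\Gamma)|-e(\Gamma)\big)}{\mu(\mu+1)} .
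\]
Observe that
\begin{equation}\label{Dh}
D(v)h(v)=1-\frac{(\mu-D(v))(\mu+1-D(v))}{\mu(\mu+1)}\le1 .
\end{equation}
Thus $\Psi$ is a linearized form of the Caro--Wei sum $\sum_v1/D(v)$, and it equals $p$ on the complement of $T_p(n)$. The proof below combines a count of private neighbors, as in Fajtlowicz \cite{Faj}, with exchanges between color classes, as in proofs of the Hajnal--Szemer\'edi theorem \cite{KK}.

\begin{lemma}[Stability]\label{key}
Suppose that $\Gamma$ does not have $k$ pairwise disjoint independent sets of size $p$. Then $\Psi(\Gamma)\le p-1+o(1)$. If $\Psi(\Gamma)\ge p-1-o(1)$, then $\Gamma$ has $p-1$ pairwise disjoint cliques, each of size at least $(1-o(1))\mu$.
\end{lemma}

\begin{proof}
Deleting a vertex with $D(v)>\mu$ does not decrease $\Psi$, so we may assume that $D(v)\le\mu$ for all $v$. Then $1/\mu\le h(v)\le2/\mu$ and $D(v)h(v)\le1-(1-D(v)/\mu)^2$. Put
\[
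q=p-1,\qquad\delta=1/20,\qquad K=\lceil\sqrt{k\mu}\,\rceil,\qquad L=\{v:D(v)<(1-\delta)\mu\}.
\]
We have $k=o(K)$ and $K=o(\mu)$, and $h(v)\le(1+\delta)/\mu$ for $v\notin L$. We shall build $K$ disjoint independent sets $A_i\cup I_i$, with $A_i\subseteq L$ and $I_i\cap L=\emptyset$.

\medskip
\noindent\emph{The sets $A_i$.}
Let $T=\lceil4|L|/(\delta^2\mu)\rceil$. For $i=1,\dots,K$ in turn, start with $A_i=\emptyset$. Among the vertices of $L\setminus(A_1\cup\dots\cup A_{i-1})$ outside $N[A_i]$, repeatedly add one of least degree to $A_i$. Stop when $|A_i|=T$ or no such vertex remains. Let $W_i=V(\Gamma)\setminus(L\cup N[A_i])$.

When $v$ is added, the newly dominated vertices outside $A_1\cup\dots\cup A_{i-1}$ have degree at least that of $v$. Their total $h$-weight is therefore at most $D(v)h(v)\le1-\delta^2$. All other vertices outside $W_i$ lie in $L$. If $|A_i|=T$, their weight is at most $2|L|/\mu\le\delta^2|A_i|/2$. If $|A_i|<T$, they lie in $A_1\cup\dots\cup A_{i-1}$. In this case $|L|\le KT+\mu|A_i|$, which gives $T=O(1+|A_i|)$, so their weight is at most $2KT/\mu=o(1+|A_i|)$. In both cases,
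\begin{equation}\label{stage1}
|A_i|+h(W_i)\ge\Psi(\Gamma)+\delta^2|A_i|/2-o(1).
\end{equation}

\noindent\emph{The sets $I_i$.}
For pairwise disjoint independent sets $I_i\subseteq W_i$, put
\[
a_i=|A_i|+|I_i|,\qquad w_i=2^{-\max\{0,\,a_i-q\}} .
\]
Choose these sets so that the nondecreasing rearrangement of $(a_i)$ is lexicographically largest and, subject to this, $\sum_iw_ih(I_i)$ is largest. The first condition implies the following.
\begin{itemize}
\item[$(*)$] No change of the sets increases some $a_i$ while leaving every decreased $a_j$ larger than the old value of $a_i$.
\end{itemize}
Let $Z=\bigcup_iI_i$. For $v\in I_i$, let $P(v)=\{y\in W_i:N[y]\cap I_i=\{v\}\}$, a set that contains $v$. An ordered pair $(v,y)$ with $v\in I_i$ has \emph{weight} $w_i$. It is \emph{wasted} if $y\in N[v]\setminus P(v)$, and \emph{one-way} if $y\in P(v)\cap Z$ and $v\notin P(y)$. Let $\ell_i$ and $b_i$ be the numbers of wasted and one-way pairs with $v\in I_i$, and put
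\[
\Lambda=\sum_iw_i\ell_i,\qquad U_i=W_i\setminus N[I_i],\qquad M_i=\sum_{v\in I_i}\sum_{y\in P(v)}\big(h(y)-h(v)\big).
\]

\noindent{\bf Claim 1.} $\sum_iw_ib_i\le5\Lambda$.

Let $(v,y)$ be one-way, with $v\in I_i$ and $y\in I_j$. If $a_j\le a_i+2$, charge it to the wasted pair $(y,v)$, whose weight is at least $w_i/4$. Suppose that $a_j\ge a_i+3$. Then $P(v)\cap I_j=\{y\}$, since replacing $v$ in $I_i$ by two vertices of $P(v)\cap I_j$ would contradict $(*)$. As $v\notin P(y)$, the vertex $v$ has a neighbor $y'\ne y$ in $A_j\cup I_j$. The pair $(v,y')$ is wasted and has weight $w_i$, and we charge $(v,y)$ to it. Each wasted pair is charged at most once in each of the two ways, which proves the claim.

\medskip
\noindent{\bf Claim 2.} $\sum_iw_iM_i\le5\delta\Lambda/\mu$.

Let $v\in I_i$ and $y\in P(v)\setminus\{v\}$. If $y\notin Z$, we may replace $v$ by $y$, so $h(y)\le h(v)$. If $y\in I_j$ and $v\in P(y)$, we may exchange $v$ and $y$. Hence the joint contribution $(w_i-w_j)(h(y)-h(v))$ of $(v,y)$ and $(y,v)$ is at most $0$. Every remaining pair is one-way and has $h(y)-h(v)\le\delta/\mu$, so Claim 1 applies.

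\medskip
\noindent{\bf Claim 3.} $\sum_iw_i|U_i|=O(K\Lambda/\mu)$.

For $y\in\bigcup_iU_i$, choose $i=i(y)$ with $y\in U_i$ and $w_i$ maximum. The vertex $y$ can be added to $I_i$, so by $(*)$ it lies in some $I_j$ with $a_j\le a_i+1$. Let $u\in P(y)\setminus\{y\}$. We can move $y$ to $I_i$ and put $u$ in its place. By $(*)$, the vertex $u$ lies in some $I_l$ with $a_l\le a_i+1$. The pair $(u,y)$ is wasted unless $y\in P(u)$, and this exception occurs for at most one $u$ in each $I_l$.

Hence, for all but at most $K$ vertices $u\in N[y]$, one of $(y,u)$ and $(u,y)$ is a wasted pair of weight at least $w_{i(y)}/2$. As $y$ varies, each wasted pair arises at most twice. Therefore $((1-\delta)\mu-K)\sum_yw_{i(y)}\le4\Lambda$. Since $\sum_iw_i|U_i|\le K\sum_yw_{i(y)}$, the claim follows.

\medskip
The set $W_i$ consists of $U_i$, the sets $P(v)$ with $v\in I_i$, and at most $\ell_i/2$ vertices with two or more neighbors in $I_i$. Thus
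\[
h(W_i)\le\frac{2|U_i|}{\mu}+\Big(\sum_{v\in I_i}D(v)h(v)-\frac{\ell_i}{\mu}+M_i\Big)+\frac{(1+\delta)\ell_i}{2\mu}.
\]
Put $\sigma_i=\delta^2|A_i|/2+\sum_{v\in I_i}(1-D(v)/\mu)^2$. Together with (\ref{stage1}), this gives
\[
\sigma_i+\frac{(1-\delta)\ell_i}{2\mu}-M_i-\frac{2|U_i|}{\mu}\le a_i-\Psi(\Gamma)+o(1).
\]
Multiply by $w_i$ and sum over $i$. Let $S=\{i:a_i\le q\}$. By hypothesis, fewer than $k$ indices lie outside $S$, and each of them has $w_i(a_i-q)\le1$. Since $(1-\delta)/2-5\delta>1/5$, Claims 2 and 3 yield
\begin{equation}\label{avg}
\sum_{i\in S}(\sigma_i+q-a_i)+\frac{\Lambda}{5\mu}\le k+\big(q-\Psi(\Gamma)+o(1)\big)\sum_iw_i .
\end{equation}
The left side is nonnegative, and both $|S|$ and $\sum_iw_i$ are $(1-o(1))K$. Hence $\Psi(\Gamma)\le q+o(1)$.

If $\Psi(\Gamma)\ge q-o(1)$, the right side of (\ref{avg}) is $o(K)$. By Claim 1, some $i\in S$ then satisfies
\[
\sigma_i+(q-a_i)+(\ell_i+b_i)/\mu=o(1).
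\]
So $A_i=\emptyset$, $|I_i|=q$, and $D(v)=(1-o(1))\mu$ for every $v\in I_i$. The $q$ sets $P(v)\setminus Z$ with $v\in I_i$ are disjoint, and they are cliques by $(*)$. Finally $|P(v)\cap Z|\le K+b_i$, so $|P(v)\setminus Z|\ge D(v)-\ell_i-K-b_i=(1-o(1))\mu$.
\end{proof}

We turn to the spectral tools. Let $H$ be a graph with $\Delta(H)\le s$ and degree vector $\mathbf d$. For $|\lambda|>s$, put
\[
\mathbf y=(\lambda I-A(H))^{-1}\mathbf d,\qquad z_H(\lambda)=\one^\T\mathbf y=\sum_{l\ge1}\frac{\one^\T A(H)^l\one}{\lambda^l}.
\]
Isolated vertices do not affect $z_H$. We write $z_k$ for $z_{H_k}$, which is strictly decreasing on $(s,\infty)$. The next lemma is a form of a walk formula of Zhang \cite{Zhang}.

\begin{lemma}\label{join}
Let $G$ be obtained from $K_{n_1,\dots,n_p}$ by embedding such a graph $H$ in the first part, and let $\lambda>s$. Define the \emph{effective sizes} $m_1=n_1+z_H(\lambda)$ and $m_i=n_i$ for $i\ge2$. Then $\lambda(G)-\lambda$ has the same sign as $\sum_i\frac{m_i}{\lambda+m_i}-1$.
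\end{lemma}

\begin{proof}
Extend $\mathbf y$ by zeros, and set $\xi_u=(1+y_u)/(\lambda+m_i)$ for $u$ in the $i$th part. The entries on that part sum to $m_i/(\lambda+m_i)$. Since $(\lambda I-A(H))(\one+\mathbf y)=\lambda\one$, we get $A(G)\xi-\lambda\xi=\big(\sum_i\frac{m_i}{\lambda+m_i}-1\big)\one$. Take the inner product with the Perron vector of $G$, noting that $\xi$ is positive.
\end{proof}

\begin{lemma}\label{best}
Let $\lambda\ge n/3$. Up to isolated vertices, $H_k$ is the unique admissible graph maximizing $z_H(\lambda)$. Moreover, $\eta(\lambda):=2f-(\lambda-s)z_k(\lambda)$ is $0$ for odd $k$, and lies between $\frac{s-1}{\lambda}$ and $\frac{s-1}{\lambda-s}$ for even $k$.
\end{lemma}

\begin{proof}
Summing the entries of $\lambda\mathbf y=\mathbf d+A(H)\mathbf y$, and counting walks from $u$, we obtain
\begin{equation}\label{zid}
(\lambda-s)z_H(\lambda)=2e(H)-\sum_u(s-d_u)y_u,\qquad\frac{d_u}{\lambda}\le y_u\le\frac{d_u}{\lambda-s}.
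\end{equation}
This gives the statement on $\eta$. Let $H$ be a maximizer without isolated vertices. If $k$ is odd, then (\ref{zid}) and Lemma \ref{matching}(a) show that $H$ is $s$-regular with $f=s(s+1)$ edges, so $H=2K_k$ by Lemma \ref{matching}(c). The case $k=2$ is trivial.

Let $k\ge4$ be even. Comparing $H$ with $H_k$ in (\ref{zid}) gives $e(H)=f$ and $\sum_ud_u(s-d_u)<2(s-1)$. So at most one vertex has degree less than $s$. As $2f=2s^2+s-1$, the graph $H$ has one vertex $w$ of degree $s-1$ and $2s$ vertices of degree $s$. Every graph with these degrees is admissible.

For any graph with these degrees, let $R=(\lambda I-A(H))^{-1}$, $P=N(w)$ and $Q=V(H)\setminus N[w]$. We have $\mathbf y=(s\one-\lambda R\mathbf e_w)/(\lambda-s)$, so by (\ref{zid}) our task is to maximize $R_{ww}$. Put $\rho=R\mathbf e_w/R_{ww}\ge0$. Then $\rho_w=1$, $\lambda\rho_u=\rho(N(u))$ for $u\ne w$, and
\begin{equation}\label{var}
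1/R_{ww}=\lambda-\rho(P)=\min\{\xi^\T(\lambda I-A(H))\xi:\xi_w=1\},
\end{equation}
with the minimum attained at $\rho$. The equations for $\rho$ give $\rho_u\le1/(\lambda-s)$ for $u\ne w$. Hence $\rho_a=(1+o(1))/\lambda$ for $a\in P$, and $\rho_b=o(1/\lambda)$ for $b\in Q$. Summing the equations over $P\cup Q$ and over $Q$, we get
\begin{gather}
(\lambda-s+1)\rho(P)+(\lambda-s)\rho(Q)=s-1,\label{PQ}\\
(\lambda-s)\rho(Q)=\sum_{ab\in E(H),\ a\in P,\ b\in Q}(\rho_a-\rho_b).\label{Q}
\end{gather}
By (\ref{var}) and (\ref{PQ}), the maximizer $H$ minimizes $\rho(Q)$. Let $J$ be the complement of $H[Q]$. Since $|Q|=s+1$, each $b\in Q$ has exactly $d_J(b)$ neighbors in $P$.

\medskip
\noindent{\bf Claim 1.} $P$ is a clique.

Suppose that $P$ contains $m\ge1$ nonadjacent pairs. There are $s-1+2m=2e(J)$ edges between $P$ and $Q$, so the right side of (\ref{Q}) is $(1+o(1))(s-1+2m)/\lambda$. Comparison with $H_k$ gives $m=o(s)$. Call $a\in P$ \emph{simple} if it is adjacent to all other vertices of $P$. A simple vertex has exactly one neighbor in $Q$. The other vertices of $P$ send at most $4m<e(J)$ edges to $Q$. So some edge $cc'$ of $J$ has ends with simple neighbors, say $a_1$ and $a_2$ respectively.

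Take nonadjacent $a,a'\in P$, with neighbors $b,b'\in Q$ respectively. Delete $ab,a'b',a_1c,a_2c'$, and then add $aa',cc',a_1b,a_2b'$. This preserves all degrees and increases $\rho^\T A(H)\rho$ by $(2+o(1))/\lambda^2$. By (\ref{var}) it increases $R_{ww}$, a contradiction.

\medskip
\noindent{\bf Claim 2.} The $t=(s-1)/2$ edges of $J$ form a star.

We compare all the graphs in which $P$ is a clique. Put $\nu=\lambda+1$. If $b\in Q$ is the neighbor of $a\in P$, then $\nu\rho_a=1+\rho(P)+\rho_b$. Define
\[
\xi_b=\rho_b-\frac{\rho(Q)}{\nu}\quad(b\in Q),\qquad\gamma=\frac{1+\rho(P)}{\nu}-\frac{\lambda\rho(Q)}{\nu^2}>0 .
\]
Then $\rho_a-\rho_b=\gamma-\lambda\xi_b/\nu$. Let $\mathbf d_J$ and $D_J$ be the degree vector and the diagonal degree matrix of $J$. The equations at the vertices of $Q$ become $(\nu I+A(J)-D_J/\nu)\xi=\gamma\mathbf d_J$. So (\ref{Q}) reads
\[
\frac{(\lambda-s)\rho(Q)}{\gamma}=s-1-\frac\lambda\nu\,\theta,\qquad\text{where }\theta=\mathbf d_J^\T(\nu I+A(J)-D_J/\nu)^{-1}\mathbf d_J .
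\]
By (\ref{PQ}), $\gamma$ is a decreasing function of $\rho(Q)$ that does not otherwise depend on $J$. Hence minimizing $\rho(Q)$ is the same as maximizing $\theta$.

Let $B$ be the vertex--edge incidence matrix of $J$, let $W=\nu I-(1+1/\nu)D_J$, and let $Y=B^\T W^{-1}B$. We have $\mathbf d_J=B\one$ and $BB^\T=A(J)+D_J$. The Woodbury identity and the Cauchy--Schwarz inequality give
\[
\theta=\one^\T B^\T(W+BB^\T)^{-1}B\one=t-\one^\T(I+Y)^{-1}\one\le t-\frac{t^2}{t+\one^\T Y\one}.
\]
Equality holds for a star, since $\one$ is then an eigenvector of $Y$. Also,
\[
\one^\T Y\one=\sum_{bc\in E(J)}\big(\chi(d_J(b))+\chi(d_J(c))\big),\qquad\text{where }\chi(d)=\frac{d}{\nu-(1+1/\nu)d}.
\]
The function $\chi$ is increasing and strictly convex on $[1,t]$, and $d_J(b)+d_J(c)\le t+1$ for each edge $bc$. Thus $\one^\T Y\one\le t(\chi(1)+\chi(t))$, with equality exactly for a star. This proves Claim 2, and so $H=H_k$.
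\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $G$ is either spectral extremal or a member of $\Ex(n,F_{k,r})$. Let $V=V(G)$, let $\Gamma$ be the complement of $G$, and write $\Psi(U)$ for $\Psi(\Gamma[U])$. The proof has four steps.

\begin{itemize}
\item[$\spadesuit$] We show that $e(G)\ge t_p(n)-o(\mu^2)$ and that few vertices have large degree in $\Gamma$ (Lemmas \ref{high} and \ref{edges}).
\item[$\heartsuit$] We find a tame partition of $G$ (Lemma \ref{structure}). This gives part (a).
\item[$\clubsuit$] In the spectral case, we show that only one part contains edges and that they form $H_k$ (Lemma \ref{oneside}).
\item[$\diamondsuit$] We balance the effective sizes and compute the shift $j$.
\end{itemize}

Suppose that $G$ is spectral extremal. Every edge of $F_{k,r}$ lies in a triangle, so adding a bridge creates no copy of it. Hence $G$ is connected. Let $\lambda=\lambda(G)$, and let $x$ be a positive eigenvector for $\lambda$. Note that $\lambda\ge2t_p(n)/n\ge n/3$. The Rayleigh quotient gives the following standard fact.
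\begin{itemize}
\item[(R)] If changing the neighborhood of $u$ to a set $Y\subseteq V\setminus\{u\}$ leaves the graph $F_{k,r}$-free, then $x(Y)\le\lambda x_u$.
\end{itemize}
The hypothesis of (R) holds whenever $G[Y]$ is $K_p$-free, because $u$ then lies in no $K_r$.

For $0<\gamma<1$, define
\[
B_\gamma=\{u:d_\Gamma(u)\ge(1+\gamma)\mu\},\qquad S_\gamma=\sum_{u\in B_\gamma}(d_\Gamma(u)-\mu).
\]

\begin{lemma}\label{high}
Uniformly in $\gamma$, we have $\gamma S_\gamma/4\le t_p(n)-e(G)+o(\mu^2)$.
\end{lemma}

\begin{proof}
Let $v\in U\subseteq V$, and compute $D$ and $h$ in $\Gamma[U]$. Since $v$ is not the center of an $F_{k,r}$, Lemma \ref{key} applies to $\Gamma[U\setminus N_\Gamma[v]]$. Deleting vertices can only increase the $h$-weights of the others, so
\begin{equation}\label{link}
\Psi(U)-h(U\cap N_\Gamma[v])\le\Psi(U\setminus N_\Gamma[v])\le p-1+o(1).
\end{equation}
If $v$ has minimum degree in $\Gamma[U]$, this gives
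\begin{equation}\label{upper}
\Psi(U)\le p-1+D(v)h(v)+o(1)\le p+o(1).
\end{equation}
Now obtain $U$ from $V$ by deleting each vertex of $B_\gamma$ independently with probability $\theta=\gamma/2$. For $u\in B_\gamma$ we have $\theta d_\Gamma(u)\le d_\Gamma(u)-\mu$. Hence the expected value of $\mu|U|-e(\Gamma[U])$ exceeds $\mu n-e(\Gamma)$ by
\[
\theta S_\gamma-\theta^2e(\Gamma[B_\gamma])\ge\theta S_\gamma/2 .
\]
Since $\mu n-e(\Gamma)=p\mu(\mu+1)/2-(t_p(n)-e(G))$, the lemma follows from (\ref{upper}).
\end{proof}

\begin{lemma}\label{edges}
If $G$ is spectral extremal, then $\min_ux_u\ge(1-o(1))\max_ux_u$ and $e(G)\ge t_p(n)-o(\mu^2)$.
\end{lemma}

\begin{proof}
Normalize so that the largest entry is $x_v=1$. A maximal family of disjoint copies of $K_p$ in $N_G(v)$ has at most $s$ members. Deleting them leaves a $K_p$-free set of weight at least $\lambda-ps$. By (R), $\lambda x_u\ge\lambda-ps-1$ for every $u$, which is the first assertion.

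Let $a=n-2t_p(n)/n\ge\mu$. Since $\lambda x(V)=\sum_u(n-D(u))x_u$ and $\lambda\ge n-a$, we have $\sum_u(D(u)-a)x_u\le0$. Therefore
\[
2(t_p(n)-e(G))=\sum_u(D(u)-a)\le\sum_u(D(u)-a)(1-x_u).
\]
Fix $\gamma$. The vertices of $B_\gamma$ contribute $o(S_\gamma)$ to the last sum. For $u\notin B_\gamma$, we have $D(u)-a\le\gamma\mu+1$. Also $\lambda x_u\ge x(V)-D(u)\ge\lambda-3\mu$, so $1-x_u\le9\mu/n$. It follows that
\[
2(t_p(n)-e(G))\le9\mu(\gamma\mu+1)+o(S_\gamma).
\]
By Lemma \ref{high}, $t_p(n)-e(G)\le(5\gamma+o(1))\mu^2$. As $\gamma$ was arbitrary, the proof is complete.
\end{proof}

\begin{lemma}[Approximate structure]\label{structure}
$G$ has a tame partition with $|V_i|=(1+o(1))\mu$ for all $i$ and $\beta(G_{in})=o(\mu)$.
\end{lemma}

\begin{proof}
For both kinds of extremal graph we have $e(G)\ge t_p(n)-o(\mu^2)$, that is, $\Psi(V)\ge p-o(1)$. Since $S_\gamma\ge\gamma\mu|B_\gamma|$, Lemma \ref{high}, with $\gamma\to0$ slowly enough, provides a set $X$ such that
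\begin{equation}\label{X}
|X|=o(\mu),\qquad|N_\Gamma[u]|\le(1+o(1))\mu\quad\text{for all }u\notin X .
\end{equation}
Let $X$ be any such set, and put $U=V\setminus X$. We first construct the partition for $G[U]$.

We have $\Psi(U)\ge\Psi(V)-2|X|/\mu\ge p-o(1)$. By (\ref{upper}) and (\ref{Dh}), the minimum degree of $\Gamma[U]$ is $(1+o(1))\mu$, and by (\ref{X}) so are all its degrees. Thus (\ref{link}) gives $\Psi(U\setminus N_\Gamma[v])\ge p-1-o(1)$ for \emph{every} $v\in U$. One application of Lemma \ref{key} yields a clique $C_1$ of $\Gamma[U]$ of size at least $(1-o(1))\mu$. A second application, with $v\in C_1$, yields further such cliques $C_2,\dots,C_p$, disjoint from each other and from $C_1$.

Choose $\epsilon=o(1)$ such that $k\le\epsilon\mu$, $|C_i|\ge(1-\epsilon)\mu$ for all $i$, and $|N_\Gamma[u]|\le(1+\epsilon)\mu$ for all $u\in U$. A vertex of $C_i$ has at most $2\epsilon\mu$ neighbors in $\Gamma$ outside $C_i$. So Lemma \ref{haxell}, applied to the edges of $\Gamma$ between the cliques, shows the following.
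\begin{itemize}
\item[(T)] Given subsets of size at least $4\epsilon\mu$ in some of the $C_i$, we can choose one vertex from each to form a clique of $G$.
\end{itemize}
Each $u\in U$ has fewer than $5\epsilon\mu$ neighbors in $G$ inside some $C_i$, since otherwise $k$ applications of (T) give an $F_{k,r}$ centered at $u$. Put $u$ in $V_i$ for one such $i$, in such a way that $C_i\subseteq V_i$. Then each $u\in V_i$ has at most $7\epsilon\mu$ neighbors in $\Gamma$ outside $C_i$.

Suppose that (\ref{tame}) fails in $G[U]$ at $u\in V_i$. Then $N_G(u)\cap U$ contains $k$ disjoint sets, each of which is a vertex of $V_i$ or an edge inside another part. We extend them one at a time. Together with $u$, such a set is a clique of at most three vertices. If it does not meet $V_l$, then it has at least $(1-22\epsilon)\mu-2k\ge4\epsilon\mu$ common neighbors in $C_l$ outside the other sets and their extensions. By (T) it extends to a $K_{p+1}$. This produces an $F_{k,r}$, a contradiction. So the partition of $G[U]$ is tame. Now (\ref{tame}) gives $|V_i|\le(1+\epsilon)\mu+s$ and $\beta(G_{in}-V_i)\le s+7\epsilon\mu$ for all $i$. Taking $i=1,2$, we get $\beta(G_{in})=o(\mu)$.

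It remains to show that $X$ may be taken to be empty. Let $Y$ be the union of $X$, $V_1$ and the vertices of a maximum matching of $G_{in}$. Then $|Y|\le(1+o(1))\mu$, and $G-Y$ is $(p-1)$-partite. So the neighborhood of any vertex $u$ may be changed to $V\setminus(Y\cup\{u\})$ without creating $F_{k,r}$. If $G\in\Ex(n,F_{k,r})$, it follows that $|N_\Gamma[u]|\le|Y|+1$. If $G$ is spectral extremal, then (R) gives $x(N_\Gamma[u])\le x(Y)+x_u$, and Lemma \ref{edges} gives $|N_\Gamma[u]|\le(1+o(1))\mu$. Hence (\ref{X}) holds for $X=\emptyset$, and the construction above applies to $G$ itself.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(a).}
The graphs described in (a) have tame partitions, so they are $F_{k,r}$-free. Let $G\in\Ex(n,F_{k,r})$, and take the partition from Lemma \ref{structure}. Then
\[
t_p(n)+f\le e(G)=\sum_{i<l}|V_i||V_l|+e(G_{in})-e(G_{out}).
\]
By Lemma \ref{gap}, $\tau=0$ and at most one part contains edges. So $G_{in}$ is admissible and $e(G_{in})\le f$. It follows that the partition is balanced, $e(G_{in})=f$ and $e(G_{out})=0$. \qed

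\medskip
From now on $G$ is spectral extremal. We fix the partition from Lemma \ref{structure}, and put $n_i=|V_i|$, $z=z_k(\lambda)$ and $\phi(m)=m/(\lambda+m)$. Note that $z=O(k^2/n)=o(k)$.

\begin{lemma}\label{oneside}
$G$ is obtained from $K_{n_1,\dots,n_p}$ by embedding $H_k$ in one part.
\end{lemma}

\begin{proof}
Let $\tau$ and $g$ be as in Lemma \ref{gap}, so that $\tau=o(\mu)$. Suppose for a contradiction that $\tau\ge1$ or that two parts contain edges. Normalize so that $x(V)=1$, and define
\[
c_i=\frac{1-x(V_i)}{\lambda},\qquad y_u=\frac{x_u}{c_i}-1\quad(u\in V_i),\qquad m_i=n_i+y(V_i).
\]
Then $m_i=x(V_i)/c_i$ and $\lambda+m_i=1/c_i$. Hence $\sum_i\phi(m_i)=\sum_ix(V_i)=1$.

\medskip
\noindent{\bf Claim 1.} Let $\kappa=(4\tau+1)/\lambda$. For all $u\in V$ and all $i$, we have $x_u\ge(1-\kappa)c_i$ and $y_u\ge-4\tau/\lambda$.

Deleting both ends of an edge lowers the matching number. So there is a set $Y$ of at most $2\tau$ vertices with $\beta(G_{in}-V_i-Y)\le s$. Move $u$ into $V_i$, and change its neighborhood to $V\setminus(V_i\cup Y\cup\{u\})$. The new partition is tame. By Lemma \ref{edges}, every entry of $x$ is at most $2x_u$, so (R) gives $\lambda x_u\ge\lambda c_i-(4\tau+1)x_u$. If $u$ was already in $V_i$, it gives $\lambda x_u\ge\lambda c_i-4\tau x_u$. These inequalities prove the claim.

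\medskip
\noindent{\bf Claim 2.} $z-y(V)\ge(1-o(1))g/\lambda$ and $\sum_u|y_u|=o(g)$.

By the eigenvalue equation and Claim 1,
\[
\lambda y_u\le d_{in}(u)+y(N_{G_{in}}(u))-(1-\kappa)d_{out}(u).
\]
The negative $y_u$ sum to at least $-12\tau$, and $d_{in}(u)\le s$. So $\sum_ud_{in}(u)y_u\le s\,y(V)+12s\tau$. Summing over $u$ and using Lemma \ref{gap}, we obtain
\[
(\lambda-s)y(V)\le(1-\kappa)(2f-g)+2\kappa e(G_{in})+12s\tau .
\]
Lemma \ref{matching}(b) gives $e(G_{in})=o(s\mu)$, so the last two terms are $o(g)$. Thus $(\lambda-s)y(V)\le2f-(1-o(1))g$. On the other hand, $(\lambda-s)z=2f-o(1)$ by Lemma \ref{best}. This proves the first assertion. The second follows from $\sum_u|y_u|\le y(V)+24\tau\le z+24\tau$.

\medskip
Let $\hat\phi$ be the piecewise linear function that agrees with $\phi$ at the nonnegative integers. It is concave, and its slope on $[0,n]$ is at least $1/(16\lambda)$. Since $|\phi''|\le2/\lambda^2$, we have $0\le\phi(m)-\hat\phi(m)\le\mathrm{dist}(m,\mathbb Z)/\lambda^2$. By Jensen's inequality and Claim 2,
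\[
1=\sum_i\phi(m_i)\le p\,\hat\phi\Big(\frac{n+y(V)}{p}\Big)+\frac{o(g)}{\lambda^2}
\le p\,\hat\phi\Big(\frac{n+z}{p}\Big)-\frac{(1-o(1))g}{16\lambda^2}.
\]
The effective sizes of $G_{\lfloor z\rfloor}$ at $\lambda$ have sum $n+z$, and all of them lie in one interval $[a,a+1]$ with $a$ an integer. So their $\phi$-values sum to at least $p\hat\phi((n+z)/p)>1$. By Lemma \ref{join}, the $F_{k,r}$-free graph $G_{\lfloor z\rfloor}$ has spectral radius greater than $\lambda$, a contradiction.

Hence the edges of $G_{in}$ form an admissible graph $H$ in one part. Adding the edges of $G_{out}$ keeps the partition tame, so there are none. Finally, $H=H_k$ up to isolated vertices, by Lemmas \ref{join} and \ref{best}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(b).}
Say that $H_k$ lies in $V_1$. The effective sizes $m_1=n_1+z$ and $m_i=n_i$ $(i\ge2)$ satisfy $\sum_i\phi(m_i)=1$. Any two of them differ by at most $1$. Otherwise, moving one vertex outside $H_k$ between the two parts would increase $\sum_i\phi(m_i)$ by strict concavity, and so would increase the spectral radius by Lemma \ref{join}. Let $j=\lfloor z\rfloor$.

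\medskip
\noindent{\bf Claim 1.} $G=G_j$.

If $z$ is not an integer, then $n_2,\dots,n_p\in\{n_1+j,n_1+j+1\}$, as required. The claim is also clear if $z$ is an integer and all $m_i$ are equal. In the remaining case, the $m_i$ take two integer values $a$ and $a+1$, where $a\ge\mu$. By Lemma \ref{join}, $\lambda=\lambda(T_p(n+z))$. This algebraic integer lies strictly between the two degrees of $T_p(n+z)$, which are consecutive integers, so it is irrational.

The equation $\sum_im_i/(\lambda+m_i)=1$ reduces to a quadratic in $\lambda$ with integer coefficients. Its other root $\lambda'$ lies between the poles $-a-1$ and $-a$. Since $z_k$ is a rational function over $\mathbb Q$ and $z$ is an integer, conjugation gives $z_k(\lambda')=z>0$. But $\lambda'<-s$, so the series for $z_k(\lambda')$ is alternating, its terms decrease in absolute value, and its first term is negative. Thus $z_k(\lambda')<0$, a contradiction.

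\medskip
\noindent{\bf Claim 2.} $j$ is the largest nonnegative integer satisfying (\ref{defj}).

Let $\lambda_i=\lambda(T_p(n+i))$. Comparing the effective sizes of $G_j$ with the part sizes of $T_p(n+j)$ and $T_p(n+j+1)$, we get $\lambda_j\le\lambda<\lambda_{j+1}$ from Lemma \ref{join}. As $z_k$ is decreasing, $z_k(\lambda_i)\ge i$ holds if and only if $i\le j$. Write
\[
\lambda_i=\frac{p-1}{p}(n+i)-\epsilon_i,\qquad\psi(i)=i\Big(\frac{p-1}{p}(n+i)-s\Big).
\]
We have $\epsilon_i\ge0$ by Lemma \ref{join} and concavity, and $\epsilon_i\le p/(4n)$ because $\lambda_i$ is at least the average degree. The inequality $z_k(\lambda_i)\ge i$ is equivalent to
\begin{equation}\label{final}
2f-\psi(i)\ge\eta(\lambda_i)-i\epsilon_i .
\end{equation}
We show that (\ref{final}) holds exactly when $i$ satisfies (\ref{defj}). Both conditions hold for $i=0$. Both fail if $\psi(i)\ge4f$, since $i\epsilon_i=o(\psi(i))$.

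In the remaining case $1\le i=O(k^2/n)$. Then $k$ is large, and $i\epsilon_i=O(k^2p/n^2)=o(k/n)$. By Lemma \ref{best}, $\eta(\lambda_i)$ is $0$ for odd $k$ and $\Theta(k/n)$ for even $k$. Since $k/n=o(1/p)$, the right side of (\ref{final}) lies in $(-1/p,0]$ for odd $k$ and in $(0,1/p)$ for even $k$. The left side is an integer multiple of $1/p$. So (\ref{final}) says that $\psi(i)\le2f$ for odd $k$, and that $\psi(i)<2f$ for even $k$. This proves Claim 2 and the theorem. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
By Theorem \ref{main}(a), $G_j\in\Ex(n,F_{k,r})$ if and only if its parts are balanced. This means that $j=0$, or that $j=1$ and $p\mid n+1$. If $p\nmid n+1$, then $\psi(1)$ is not an integer, so $j=0$ if and only if $\frac{p-1}{p}(n+1)\ge2f+s$. If $p\mid n+1$, then $\psi(2)/2$ exceeds the integer $\frac{p-1}{p}(n+1)-s$ by $\frac{p-1}{p}$. So $j\le1$ if and only if this integer is at least $f$. This proves the criterion, and every $n\ge n_0$ satisfies it.

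For $n=n_0-1$, the number $\frac{p-1}{p}(n+1)$ lies strictly between $2f+s-1$ and $2f+s$. Hence $p\nmid n+1$, and the criterion fails. Finally, we may assume that $C\ge1$, and then $k\ge Cr$ gives $n_0-1\ge k^2\ge Crk$. \qed

\section{Concluding remarks}

The shift in Theorem \ref{main} has order $k^2/n$ whenever it is positive. For $j\ge2$, the graph $G_j$ has $\Theta(j^2)$ fewer edges than the graphs in $\Ex(n,F_{k,r})$. So for fixed $r$ and $n$ proportional to $k$, with $n\ge Crk$, the spectral extremal graph falls short of the Tur\'an number by a positive proportion of $n^2$. This is in contrast with the theorem of Wang, Kang and Xue \cite{WKX} for a fixed forbidden graph.

We have not computed $C$, and the value given by our proof would be large. For $r=3$, Theorem \ref{main}(a) proves the conjecture of \cite{EFGG} with $Crk$ in place of $4k$, and answers the question of \cite{DW} when $k/n$ is below an absolute constant. It does not reach the constant $4$. Likewise, we have shown that $n_0$ is the exact threshold only when $n_0>Crk$, which includes all $k\ge Cr$. In the other cases we know only that the threshold is at most $\lceil Crk\rceil$.

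\medskip
\noindent{\bf Problem.} {\it Find the least values of $C$ for which the two parts of Theorem \ref{main} hold, and determine the spectral extremal graphs for $(r-1)k<n<Crk$.}

\end{document}
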